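\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\eff}{Eff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
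\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{2}

\title{A short proof of the hyperbola method on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P21 (11A25, 11G50, 14G05, 14M25)}
\keywords{Hyperbola method, discrepancy, polytopes, Campana points.}

\begin{abstract}
We give a short proof of the general hyperbola method of Pieropan and Schindler. The hypotheses are unchanged, and the factor $(\log\log B)^s$ disappears from the error term, which is then optimal in general. The proof combines a discrepancy bound on a single unit cube with the asymptotics of an exponential integral over a polytope. We also give a short deduction of their count of Campana points on split toric varieties, including the leading constant.
\end{abstract}

\maketitle
\tableofcontents

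\section{Introduction}

The hyperbola method turns asymptotic formulas for sums over boxes into asymptotic formulas for sums over regions defined by monomial inequalities. Such regions appear when points of bounded height are lifted to a universal torsor \cite{Sal}. Blomer and Br\"udern \cite{BB} designed a version for products of projective spaces. Pieropan and Schindler \cite{PS} allowed any finite number of inequalities, and used their theorem to count Campana points on toric varieties. It has since been applied to subvarieties of toric varieties \cite{PS2} and to toric stacks \cite{Bon}. In this article we give short proofs of the theorem and of its application in \cite{PS}.

Fix $s\in\NN$ and positive real numbers $\varpi_1,\dots,\varpi_s,\varDelta$. As in \cite{PS}, a function $f:\NN^s\to\RR_{\geq0}$ is said to have \emph{Property I} if there are constants $0\leq C_{f,M}\leq C_{f,E}$ such that
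\begin{equation}\label{eq:propertyI}
\sum_{y_i\leq B_i,\ 1\leq i\leq s}f(\by)=C_{f,M}\prod_{i=1}^sB_i^{\varpi_i}
+O\Big(C_{f,E}\big(\min_i B_i\big)^{-\varDelta}\prod_{i=1}^sB_i^{\varpi_i}\Big)
\end{equation}
for all real $B_1,\dots,B_s\geq1$, with an implied constant independent of $f$. Given a finite set $\calK$ and real numbers $\alpha_{i,\kappa}\geq0$ for $1\leq i\leq s$ and $\kappa\in\calK$, put
\[
S^f(B)=\sum_{\substack{\by\in\NN^s\\ \prod_i y_i^{\alpha_{i,\kappa}}\leq B\ \forall\kappa\in\calK}}f(\by),
\qquad
\calP=\Big\{\bt\in\RR_{\geq0}^s:\sum_{i=1}^s\frac{\alpha_{i,\kappa}}{\varpi_i}t_i\leq1\ \forall\kappa\in\calK\Big\}.
\]
The polyhedron $\calP$ contains a small cube, so it has dimension $s$. Suppose that it is bounded. Let $a$ be the maximum on $\calP$ of
\[
\ell(\bt)=t_1+\dots+t_s,
\]
let $F$ be the face where it is attained, and let $k=\dim F$. Set
\begin{equation}\label{eq:cP}
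c_\calP=\lim_{\delta\to0^+}\delta^{-(s-1-k)}\meas\big(\calP\cap\{\ell=a-\delta\}\big),
\end{equation}
where the measure is $\mathrm dt_1\cdots\mathrm dt_{s-1}$. The limit exists and is positive by Proposition \ref{prop:polytope}.

\begin{theorem}\label{thm:hyperbola}
Suppose that $f$ has Property I, that $\calP$ is bounded, and that no coordinate hyperplane contains $F$. Then for $B\geq3$,
\[
S^f(B)=(s-1-k)!\,C_{f,M}\,c_\calP\,B^a(\log B)^k+O\big(C_{f,E}\,B^a(\log B)^{k-1}\big).
\]
The implied constant depends only on $\calP$, the $\varpi_i$, $\varDelta$ and the implied constant in \eqref{eq:propertyI}.
\end{theorem}

This is \cite[Theorem 1.1]{PS} with a factor $(\log\log B)^s$ removed from the error term.

The proof in \cite{PS} covers the region by boxes of one multiplicative width $\theta$, which tends to $1$ as $B$ grows. It counts the boxes along hyperplanes by Davenport's lemma, and sums the result with the help of identities for $\sum_m m^j\theta^m$. Property I is too weak to evaluate such thin boxes when some $y_i$ is below a power of $\log B$. That range therefore needs a second argument, based on volume estimates for thin slabs in sections of $\calP$ and for their projections.

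The work closest to ours is that of Mitankin, Sch\"afer, Schindler and Wilsch \cite[\S2]{MSSW}. They compare the sum with an integral over $(\log B)\calP$, as we do, and they also express the error through integrals with a weight depending on $\min_i t_i$. They keep a single width $\theta$. Their theorem admits logarithmic factors and weaker error terms in \eqref{eq:propertyI}, and it saves a factor $(\log B)^{\varepsilon}$ for some $\varepsilon>0$. Thus it does not contain the error term of \cite{PS}.

Our simplification comes from two observations. First, in logarithmic coordinates each unit cube can be given its own mesh, independent of $B$. On the cube at $\bh$ this yields a relative error $e^{-\eta\min_i h_i}$ for a fixed $\eta>0$, whether or not some variable is small. Second, the sum of these errors is bounded by $s$ copies of the integral in the main term, with $\ell$ replaced by the tilted forms $\ell-\eta t_i$. Tilting lowers either the maximum or the dimension of the maximal face. So one elementary integral estimate gives both the main term and the error term. No lattice points in sections of $\calP$ are counted, and small variables need no separate treatment.

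The use of small boxes and inclusion-exclusion comes from \cite{BB}. The argument inside one cube is modelled on the classical way, going back to Hlawka, of bounding the discrepancy for convex sets by the discrepancy for boxes; see \cite[Chapter 2, \S1]{KN}.

\medskip

Theorem \ref{thm:hyperbola} leads to the following form of \cite[Theorem 1.2]{PS}. As in \cite[\S6.4]{PS}, the points counted are those of the dense torus.

\begin{theorem}\label{thm:toric}
Let $X$ be a complete smooth split toric variety over $\QQ$ with Picard rank $r\geq1$, dense torus $U$ and invariant prime divisors $D_1,\dots,D_s$. Write $\mathscr X$ for its toric model over $\ZZ$ and $\mathscr D_i$ for the closure of $D_i$. Let $m_1,\dots,m_s\in\NN$ be such that $L=\sum_i m_i^{-1}D_i$ is semiample (for instance, ample). Let $N(B)$ count the Campana $\ZZ$-points $P\in U(\QQ)$ of $(\mathscr X,\sum_i(1-1/m_i)\mathscr D_i)$ with $H_L(P)\leq B$, where $H_L$ is the height of Section \ref{sec:heights}. Then for $B\geq3$,
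\[
N(B)=cB(\log B)^{r-1}+O\big(B(\log B)^{r-2}\big),\qquad c=\frac{\alpha(L)\,\tau}{m_1\cdots m_s}>0.
\]
Here $\alpha(L)$ is the effective cone constant \eqref{eq:alphaL}, and $\tau$ is the Tamagawa volume of the set of adelic Campana points.
\end{theorem}

The constant $c$ is the one found in \cite{PS}, and it has the shape predicted in \cite[\S3.3]{PSTVA}. The statement of Theorem \ref{thm:toric} is not new. Moerman \cite{Moe} obtains lower order terms and a power saving from the multivariable Tauberian theorems of de la Bret\`eche \cite{Bre}, and Shute and Streeter \cite{SS} count these points by harmonic analysis. Our aim is a short elementary deduction. We verify Property I once, for a function that records the Campana conditions and the coprimality conditions together. This replaces the count of $m$-full numbers with divisibility conditions and the M\"obius inversion in \cite{PS}.

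\medskip

Section \ref{sec:polytopes} contains the integral estimate, and Section \ref{sec:hyperbola} completes the proof of Theorem \ref{thm:hyperbola}. The rest of the article concerns only Theorem \ref{thm:toric}: we check Property I in Section \ref{sec:mfull} and treat the geometry in Section \ref{sec:toric}. No result of \cite{PS} is used.

\subsection{Notation}
Throughout, $\NN=\{1,2,\dots\}$ and $p$ is a prime. The coordinates of $\bt\in\RR^s$ are $t_1,\dots,t_s$, and $\min\bt$ is the least of them. A set $Z\subseteq\RR^s_{\geq0}$ is a \emph{lower set} if it contains $\prod_i[0,t_i]$ whenever it contains $\bt$.

Given a surjective linear map between real vector spaces with fixed Lebesgue measures, $\meas$ stands for the translation invariant measure on the fibres for which Fubini's formula holds. For $\ell:\RR^s\to\RR$ this is the measure in \eqref{eq:cP}.

\section{Volumes of sections of polytopes}\label{sec:polytopes}

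We need one fact about polytopes. Its first part is \cite[Proposition 3.1(i)]{PS}. As there, we reduce to a simplex, for which we give a direct computation.

\begin{prop}\label{prop:polytope}
Let $\calP\subseteq\RR^s$ be a convex polytope of dimension $s$. Let $\lambda$ be a nonzero linear form whose maximum $b$ on $\calP$ is attained exactly on a face $G$ of dimension $d$. Then there is $c>0$ such that
\begin{enumerate}
\item[(i)] for all $\delta>0$,
\[
A(\delta):=\meas\big(\calP\cap\{\lambda=b-\delta\}\big)=c\,\delta^{s-1-d}+O(\delta^{s-d});
\]
\item[(ii)] for all $T>0$,
\[
\int_{T\calP}e^{\lambda(\bt)}\,\mathrm d\bt=(s-1-d)!\,c\,T^de^{bT}+O(T^{d-1}e^{bT}).
\]
\end{enumerate}
The implied constants depend only on $\calP$ and $\lambda$.
\end{prop}

\begin{proof}
Since $A$ is bounded, it suffices to prove (i) for small $\delta$. Triangulate $\calP$, and let $\delta$ be smaller than every nonzero value of $b-\lambda$ at a vertex of the triangulation. The hyperplane $\lambda=b-\delta$ then contains no vertex, so the sections of distinct $s$-simplices overlap in null sets. It misses the simplices that have no vertex in $G$.

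Take any other $s$-simplex, with vertices $\bv_0,\dots,\bv_s$ of which exactly $\bv_0,\dots,\bv_q$ lie in $G$. Put $b_j=b-\lambda(\bv_j)$, so that $b_j>\delta$ for $j>q$. In the coordinates $\bt=\bv_0+\sum_{j=1}^su_j(\bv_j-\bv_0)$ the section of the simplex is given by
\[
u_1,\dots,u_s\geq0,\qquad \sum_{j>q}b_ju_j=\delta,\qquad u_1+\dots+u_q\leq1-\sum_{j>q}u_j.
\]
Thus $(u_{q+1},\dots,u_s)$ runs over the dilate by $\delta$ of a fixed simplex of dimension $s-1-q$. For each of its values, $(u_1,\dots,u_q)$ runs over a simplex of volume $(1+O(\delta))/q!$. So the section has measure $c'\delta^{s-1-q}(1+O(\delta))$ for some $c'>0$.

We always have $q\leq d$. Equality holds for at least one simplex, because the convex hulls of the sets $\{\bv_0,\dots,\bv_q\}$ cover $G$. Summing over the simplices proves (i).

For (ii), write
\[
\int_{T\calP}e^{\lambda(\bt)}\,\mathrm d\bt=T^se^{bT}\int_0^\infty A(\delta)e^{-T\delta}\,\mathrm d\delta,
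\]
insert (i), and use $\int_0^\infty\delta^je^{-T\delta}\,\mathrm d\delta=j!\,T^{-j-1}$.
\end{proof}

\section{Hyperbola method}\label{sec:hyperbola}

Let $f$ have Property I. We compare the two nonnegative Borel measures on $\RR_{\geq0}^s$ given by
\[
\mu(Y)=\sum_{\substack{\by\in\NN^s\\(\varpi_1\log y_1,\dots,\varpi_s\log y_s)\in Y}}f(\by),
\qquad
\nu(Y)=C_{f,M}\int_Ye^{\ell(\bt)}\,\mathrm d\bt.
\]
By construction $S^f(B)=\mu((\log B)\calP)$. Put
\[
\beta=\min\{1,\varDelta/\varpi_1,\dots,\varDelta/\varpi_s\},\qquad\eta=\frac{\beta}{s+1}.
\]
For $\bu\in\RR^s_{\geq0}$ and $Y_\bu=\prod_i[0,u_i)$ we have
\begin{equation}\label{eq:box}
|\mu(Y_\bu)-\nu(Y_\bu)|\ll C_{f,E}\,e^{\ell(\bu)-\beta\min\bu}.
\end{equation}
Indeed, $Y_\bu$ is empty if $\min\bu=0$. Otherwise, letting $B_i$ increase to $e^{u_i/\varpi_i}$ in \eqref{eq:propertyI} shows that $\mu(Y_\bu)$ equals $C_{f,M}e^{\ell(\bu)}$ up to the stated error. The same holds for $\nu(Y_\bu)=C_{f,M}\prod_i(e^{u_i}-1)$, since $C_{f,M}\leq C_{f,E}$ and $\beta\leq1$.

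The next lemma passes from boxes to lower sets. For $\bh\in\ZZ^s_{\geq0}$ let $Q_\bh=\bh+[0,1)^s$.

\begin{lemma}\label{lem:cube}
Uniformly for $\bh\in\ZZ_{\geq0}^s$ and Borel lower sets $Z\subseteq\RR_{\geq0}^s$,
\[
|\mu(Z\cap Q_\bh)-\nu(Z\cap Q_\bh)|\ll C_{f,E}\,e^{\ell(\bh)-\eta\min\bh}.
\]
\end{lemma}

\begin{proof}
Let $J\in\NN$, and divide $Q_\bh$ into $J^s$ cells $R=\bz+[0,1/J)^s$. Apply \eqref{eq:box} at the $2^s$ corners of a cell. By inclusion-exclusion,
\[
E:=\max_R|\mu(R)-\nu(R)|\ll C_{f,E}\,e^{\ell(\bh)-\beta\min\bh}.
\]
Call a cell \emph{cut} if it meets both $Z$ and the complement of $Z$. If $R$ is not cut, then $|\mu(Z\cap R)-\nu(Z\cap R)|\leq E$. If $R$ is cut, then $\mu(Z\cap R)$ and $\nu(Z\cap R)$ both lie in $[0,E+\nu(R)]$, so they differ by at most
\[
E+\nu(R)\leq E+C_{f,E}\,e^{\ell(\bh)+s}J^{-s}.
\]

Group the cells into chains by repeated translation along $(1/J,\dots,1/J)$. The first cell of a chain has $z_i=h_i$ for some $i$, so there are at most $sJ^{s-1}$ chains. As $Z$ is a lower set, once a cell contains a point outside $Z$, all later cells of its chain lie outside $Z$. Each chain therefore has at most one cut cell. Summing over the cells, we find that
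\[
|\mu(Z\cap Q_\bh)-\nu(Z\cap Q_\bh)|\ll C_{f,E}\,e^{\ell(\bh)}\big(J^se^{-\beta\min\bh}+J^{-1}\big).
\]
Now take $J=\lceil e^{\eta\min\bh}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbola}]
Put $T=\log B$, and fix $\gamma>0$ with $[0,1]^s\subseteq\gamma\calP$. Since all $\alpha_{i,\kappa}$ are nonnegative, $T\calP$ is a lower set. If $Q_\bh$ meets $T\calP$, then $\bh\in T\calP$, and hence $Q_\bh\subseteq(T+\gamma)\calP$.

The linear forms $\ell_i(\bt)=\ell(\bt)-\eta t_i$ have positive coefficients, so
\[
e^{\ell(\bh)-\eta\min\bh}\leq\sum_{i=1}^se^{\ell_i(\bh)}\leq\sum_{i=1}^s\int_{Q_\bh}e^{\ell_i(\bt)}\,\mathrm d\bt.
\]
Summing Lemma \ref{lem:cube} with $Z=T\calP$ over the cubes that meet $T\calP$ gives
\begin{equation}\label{eq:comparison}
S^f(B)=C_{f,M}\int_{T\calP}e^{\ell(\bt)}\,\mathrm d\bt
+O\Big(C_{f,E}\sum_{i=1}^s\int_{(T+\gamma)\calP}e^{\ell_i(\bt)}\,\mathrm d\bt\Big).
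\end{equation}
We apply Proposition \ref{prop:polytope}(ii) to each of these integrals. The first one is
\[
(s-1-k)!\,c_\calP T^ke^{aT}+O(T^{k-1}e^{aT}).
\]
On $\calP$ we have $\ell_i\leq a$, with equality exactly on $F\cap\{t_i=0\}$. If this set is empty, the maximum of $\ell_i$ is less than $a$. If it is not empty, it is the maximal face of $\ell_i$, and its dimension is at most $k-1$ because $F\not\subseteq\{t_i=0\}$. In both cases the integral of $e^{\ell_i}$ in \eqref{eq:comparison} is $O(T^{k-1}e^{aT})$.
\end{proof}

\begin{remark}
The error term cannot be improved in general. For $f=1$ on $\NN^2$ and the single condition $y_1y_2\leq B$ we have $a=k=1$, and Dirichlet's formula for the sum of the divisor function has a second term of exact order $B$.
\end{remark}

\section{Tuples of \texorpdfstring{$m$}{m}-full numbers}\label{sec:mfull}

Fix $m_1,\dots,m_s\in\NN$, and put
\[
m=m_1\cdots m_s,\qquad w(\bx)=\sum_{i=1}^s\frac{x_i}{m_i}.
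\]
Let $\calE$ be a subset of $\prod_{i=1}^s(\{0\}\cup\ZZ_{\geq m_i})$ that contains $\mathbf 0$ and, for each $i$, the $i$-th standard basis vector multiplied by $m_i$. Let $f_\calE$ be the indicator function of the set of $\by\in\NN^s$ such that
\[
\ord_p\by:=(\ord_py_1,\dots,\ord_py_s)\in\calE\quad\text{for all }p.
\]
The classical count of $m$-full numbers compares them with $m$-th powers \cite{ES,BG}. We make this comparison in all variables at once.

\begin{lemma}\label{lem:mfull}
The function $f=f_\calE$ has Property I with $\varpi_i=1/m_i$, some $\varDelta>0$, and
\begin{equation}\label{eq:euler}
C_{f,M}=C_{f,E}=C_\calE:=\prod_p\Big(\big(1-p^{-1}\big)^s\sum_{\be\in\calE}p^{-w(\be)}\Big)>0.
\end{equation}
\end{lemma}

\begin{proof}
Define integers $g_\be$ by the identity of power series
\begin{equation}\label{eq:series}
\sum_{\be\in\ZZ^s_{\geq0}}g_\be\bz^\be=\Big(\prod_{i=1}^s(1-z_i^{m_i})\Big)\Big(\sum_{\be\in\calE}\bz^\be\Big).
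\end{equation}
Then $|g_\be|\leq2^s$. Up to monomials $\bz^\be$ with $w(\be)>1$, the two factors are $1-\sum_iz_i^{m_i}$ and $1+\sum_iz_i^{m_i}$. Hence $g_{\mathbf 0}=1$, and every other nonzero $g_\be$ has $w(\be)>1$, that is, $w(\be)\geq1+1/m$.

Choose $\varepsilon>0$ with $\vartheta:=(1-\varepsilon)(1+1/m)>1$. Then
\[
\sum_{\be\neq\mathbf 0}|g_\be|\,p^{-(1-\varepsilon)w(\be)}
\leq2^s(2/p)^{\vartheta}\sum_{\be\in\ZZ^s_{\geq0}}2^{-(1-\varepsilon)w(\be)}\ll p^{-\vartheta}.
\]
So the multiplicative function $g(\bd)=\prod_pg_{\ord_p\bd}$ satisfies
\begin{equation}\label{eq:convergence}
\sum_{\bd\in\NN^s}|g(\bd)|\prod_{i=1}^sd_i^{-(1-\varepsilon)/m_i}<\infty.
\end{equation}

By \eqref{eq:series}, $f_\calE(\by)$ is the sum of $g(\bd)$ over those $\bd$ for which each $y_i/d_i$ is the $m_i$-th power of a positive integer. Therefore
\[
\sum_{y_i\leq B_i,\ 1\leq i\leq s}f_\calE(\by)=\sum_{\bd\in\NN^s}g(\bd)\prod_{i=1}^s\big\lfloor(B_i/d_i)^{1/m_i}\big\rfloor.
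\]
For all $x_1,\dots,x_s>0$ we have
\[
0\leq1-\prod_i\frac{\lfloor x_i\rfloor}{x_i}\leq\sum_i\min\{1,x_i^{-1}\}\leq\sum_ix_i^{-\varepsilon}.
\]
By \eqref{eq:convergence}, removing the floor brackets thus costs $O\big((\min_iB_i)^{-\varepsilon/m}\prod_iB_i^{1/m_i}\big)$. What remains is $\prod_iB_i^{1/m_i}$ times $\sum_\bd g(\bd)\prod_id_i^{-1/m_i}$. Taking $z_i=p^{-1/m_i}$ in \eqref{eq:series} identifies this series with the product \eqref{eq:euler}. The product converges absolutely and has positive factors, so it is positive.
\end{proof}

\section{Campana points on toric varieties}\label{sec:toric}

\subsection{Toric varieties over \texorpdfstring{$\QQ$}{Q}}\label{sec:setup}

We work in the setting of Theorem \ref{thm:toric}, and keep the notation $m$ and $w$. Let $n=\dim X=s-r$, and let $M$ and $N$ be the lattices of characters and cocharacters of $U$. Lebesgue measures are normalized so that the underlying lattices have covolume $1$.

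Let $\rho_i\in N$ be the primitive generator of the ray of $D_i$. The letter $\sigma$ runs over the maximal cones of the fan, and $\calJ_\sigma=\{j:\rho_j\in\sigma\}$. These cones cover $N_\RR$, and each $(\rho_j)_{j\in\calJ_\sigma}$ is a basis of $N$. Define $u_\sigma\in M_\QQ$ by $u_\sigma(\rho_j)=1/m_j$ for $j\in\calJ_\sigma$, and put
\[
\pi:\RR^s\to N_\RR,\quad\pi(\bx)=\sum_{i=1}^sx_i\rho_i,
\qquad\qquad
\alpha_{i,\sigma}=\frac1{m_i}-u_\sigma(\rho_i).
\]
We use two standard facts.

\begin{enumerate}
\item[(a)] There is an exact sequence of lattices $0\to M\to\bigoplus_i\ZZ D_i\to\pic(X)\to0$, and the classes of the $D_i$ generate the effective cone $\eff(X)$ \cite[\S4.2 and Lemma 15.1.8]{CLS}. Dually, $\pi(\ZZ^s)=N$, $\pic(X)^\vee=\ZZ^s\cap\ker\pi$ and $\eff(X)^\vee=\RR^s_{\geq0}\cap\ker\pi$. On $\ker\pi$ the form $w$ is evaluation at $L$.
\item[(b)] Let $q\in\NN$ be such that $qL$ is integral and base point free. Then all $\alpha_{i,\sigma}$ are nonnegative and $qu_\sigma\in M$. The characters $\chi^u$, for $u\in M$ in the convex hull of the points $-qu_\sigma$, form a basis of $H^0(X,qL)$ \cite[Proposition 4.3.3 and Theorem 6.1.7]{CLS}.
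\end{enumerate}

The effective cone constant is
\begin{equation}\label{eq:alphaL}
\alpha(L)=\meas\{\bx\in\eff(X)^\vee:w(\bx)=1\}.
\end{equation}
Following Batyrev and Tschinkel \cite{BT}, we encode $L$ by the function $\phi:N_\RR\to\RR$ that agrees with $u_\sigma$ on each $\sigma$. It is positive away from $0$. Since $\alpha_{i,\sigma}\geq0$, we have $\phi=\max_\sigma u_\sigma$, and hence
\begin{equation}\label{eq:key}
\max_\sigma\sum_{i=1}^s\alpha_{i,\sigma}x_i=w(\bx)+\phi(-\pi(\bx))\qquad(\bx\in\RR^s).
\end{equation}
Integrating over each cone in the basis $(\rho_j)_{j\in\calJ_\sigma}$ gives
\begin{equation}\label{eq:W}
W:=\sum_\sigma\prod_{j\in\calJ_\sigma}m_j=n!\,\vol\{\phi\leq1\}=\int_{N_\RR}e^{-\phi(z)}\,\mathrm dz.
\end{equation}

\subsection{The polytope}

Let $\calP$ be the polyhedron of the introduction for the exponents $\alpha_{i,\sigma}$ and $\varpi_i=1/m_i$.

\begin{lemma}\label{lem:toricpolytope}
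The polyhedron $\calP$ is bounded, and no coordinate hyperplane contains $F$. Moreover $a=1$, $k=r-1$ and $(s-1-k)!\,c_\calP=\alpha(L)W/m$.
\end{lemma}

\begin{proof}
In the coordinates $x_i=m_it_i$ the form $\ell$ becomes $w$, and by \eqref{eq:key} $\calP$ becomes
\[
\{\bx\in\RR^s_{\geq0}:w(\bx)+\phi(-\pi(\bx))\leq1\}.
\]
This set is bounded. On it $w\leq1$, with equality exactly on $\eff(X)^\vee\cap\{w=1\}$. The vector $-\sum_i\rho_i$ lies in some cone, so the $r$-dimensional space $\ker\pi$ contains a vector with positive coordinates. It follows that $a=1$, that $k=r-1$, and that $F$ contains a point with positive coordinates. In particular $s-1-k=n$.

The map $(w,\pi):\RR^s\to\RR\times N_\RR$ is surjective. Let $V(b,z)$ be the measure of the intersection of $\RR^s_{\geq0}$ with the fibre over $(b,z)$. By (a), $V(1,0)=\alpha(L)$. The fibre over $(1,0)$ lies in no coordinate hyperplane, so it meets each of them in a null set. By dominated convergence, $V$ is continuous at $(1,0)$. As $\mathrm d\bt=m^{-1}\mathrm d\bx$, we obtain for $\delta\to0^+$
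\begin{align*}
\meas\big(\calP\cap\{\ell=1-\delta\}\big)
&=\frac1m\int_{\phi(-z)\leq\delta}V(1-\delta,z)\,\mathrm dz\\
&=\frac{\alpha(L)+o(1)}{m}\,\delta^n\vol\{\phi\leq1\}.
\end{align*}
The lemma follows from \eqref{eq:cP} and \eqref{eq:W}.
\end{proof}

\subsection{Heights}\label{sec:heights}

The basis in (b) defines a morphism from $X$ to a projective space. As in \cite[\S6.3]{PS}, $H_L$ is the $q$-th root of the pullback of the standard exponential height. For a place $v$ of $\QQ$, define $\Log_v:U(\QQ_v)\to N_\RR$ by $u(\Log_vP)=-\log|\chi^u(P)|_v$ for all $u\in M$. A linear function on a polytope attains its maximum at a vertex, so (b) gives
\begin{equation}\label{eq:height}
\log H_L(P)=\sum_v\max_\sigma u_\sigma(\Log_vP)=\sum_v\phi(\Log_vP)\qquad(P\in U(\QQ)).
\end{equation}

\subsection{Campana points}\label{sec:campana}

The fan is smooth and complete. Hence every element of $N$ equals $\pi(\be)$ for a unique $\be\in\ZZ_{\geq0}^s$ whose support lies in some $\calJ_\sigma$, and then $\phi(\pi(\be))=w(\be)$. For $P\in U(\QQ_p)$ let $\be_p(P)$ be the vector of this kind with
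\[
\Log_pP=(\log p)\,\pi(\be_p(P)).
\]

Suppose that $\be=\be_p(P)$ is supported in $\calJ_\sigma$. The chart $\mathbb A^n_\ZZ\subseteq\mathscr X$ of $\sigma$ has as coordinates the characters dual to $(\rho_j)_{j\in\calJ_\sigma}$, and their valuations at $P$ are the $e_j$. These coordinates cut out the $\mathscr D_j$ with $j\in\calJ_\sigma$, while the other $\mathscr D_i$ miss the chart. So $e_i$ is the intersection multiplicity of $P$ with $\mathscr D_i$ at $p$, for every $i$.

The Campana condition at $p$ asks that this multiplicity be $0$ or at least $m_i$ for each $i$ \cite[Definition 3.4]{PSTVA}. It therefore reads $\be_p(P)\in\calE$, where from now on
\[
\calE=\Big\{\be\in\prod_{i=1}^s(\{0\}\cup\ZZ_{\geq m_i}):\be\text{ is supported in some }\calJ_\sigma\Big\}.
\]
This set satisfies the hypotheses of Section \ref{sec:mfull}. The next lemma is Salberger's torsor parameterization \cite{Sal}, which in our setting amounts to unique factorization.

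\begin{lemma}\label{lem:parameterization}
With the exponents $\alpha_{i,\sigma}$ we have $N(B)=2^nS^{f_\calE}(B)$.
\end{lemma}

\begin{proof}
The homomorphism $U(\QQ)\cong(\QQ^\times)^n\to\bigoplus_pN$ given by the maps $\Log_p/\log p$ is surjective, with kernel $\{\pm1\}^n$. Attach to $P\in U(\QQ)$ the vector $\by\in\NN^s$ with $\ord_p\by=\be_p(P)$ for all $p$. This maps the Campana points $2^n$-to-one onto the support of $f_\calE$.

Put $x_i=\log y_i$. The primes contribute $\sum_pw(\be_p(P))\log p=w(\bx)$ to \eqref{eq:height}. By the product formula, $\Log_\infty P=-\sum_p\Log_pP=-\pi(\bx)$. So \eqref{eq:key} gives $H_L(P)=\max_\sigma\prod_iy_i^{\alpha_{i,\sigma}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:toric}}

\subsubsection{The estimate}
Lemmas \ref{lem:mfull} and \ref{lem:toricpolytope} verify the hypotheses of Theorem \ref{thm:hyperbola} for $f_\calE$. With Lemma \ref{lem:parameterization} we obtain
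\begin{equation}\label{eq:final}
N(B)=cB(\log B)^{r-1}+O\big(B(\log B)^{r-2}\big),\qquad c=\frac{\alpha(L)}m\,2^nWC_\calE>0.
\end{equation}

\subsubsection{The leading constant}
It remains to show that $\tau=2^nWC_\calE$. We first recall the definition of $\tau$ from \cite[\S3.3]{PSTVA} and \cite[\S6.6]{PS}.

For the canonical toric metrics of \cite{BT}, the local height of $\sum_ic_iD_i$ on $U(\QQ_v)$ is $e^{\psi\circ\Log_v}$, where $\psi$ is linear on each cone and $\psi(\rho_i)=c_i$. Let $\omega=\bigwedge_j\mathrm d\chi_j/\chi_j$ for a basis $\chi_1,\dots,\chi_n$ of the characters. Its divisor is $-\sum_iD_i$, so the local Tamagawa measure of $X$ is $|\omega|_v$ divided by the local height of $\sum_iD_i$. For the Campana orbifold one multiplies by the local height of $\sum_i(1-1/m_i)D_i$, which leaves
\[
e^{-\phi\circ\Log_v}\,|\omega|_v.
\]
Let $\tau_\infty$ be the volume of $U(\RR)$ for this measure, and let $\tau_p$ be the volume of the set of Campana points in $U(\QQ_p)$. As $X$ is split, the $L$-function of its Picard group is $\zeta^r$, whose leading coefficient at $1$ is $1$. Thus
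\[
\tau=\tau_\infty\prod_p(1-p^{-1})^r\tau_p.
\]

The map $\Log_\infty$ identifies each of the $2^n$ components of $U(\RR)$ with $N_\RR$, and $|\omega|_\infty$ with Lebesgue measure. The map $\Log_p/\log p$ sends $U(\QQ_p)$ onto $N$, and each of its fibres has $|\omega|_p$-volume $(1-p^{-1})^n$. By \eqref{eq:W} and Section \ref{sec:campana},
\[
\tau_\infty=2^nW,\qquad\tau_p=(1-p^{-1})^n\sum_{\be\in\calE}p^{-w(\be)}.
\]
Since $n+r=s$, comparison with \eqref{eq:euler} gives $\tau=2^nWC_\calE$. Together with \eqref{eq:final} this proves Theorem \ref{thm:toric}. \qed

\begin{remark}
The cone constant of \cite[\S3.3]{PSTVA} is
\[
\frac1m\int_{\eff(X)^\vee}e^{-w(\bx)}\,\mathrm d\bx=\frac{(r-1)!\,\alpha(L)}m.
\]
The prediction multiplies it by $\tau/(r-1)!$ and by a cohomological factor, which is $1$ for split $X$. It therefore equals $c$ when, as in \cite[\S6.6]{PS}, the Tamagawa integral is taken over all adelic Campana points.
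\end{remark}

\begin{thebibliography}{PSTVA21}

\bibitem[BB18]{BB}
V.~Blomer and J.~Br\"udern, \emph{Counting in hyperbolic spikes: the diophantine analysis of multihomogeneous diagonal equations}, J. Reine Angew. Math. \textbf{737} (2018), 255--300.

\bibitem[BG58]{BG}
P.~T. Bateman and E.~Grosswald, \emph{On a theorem of Erd\H{o}s and Szekeres}, Illinois J. Math. \textbf{2} (1958), 88--98.

\bibitem[Bon26]{Bon}
N.~Bongiorno, \emph{The multi-height distribution implies the Batyrev-Manin principle}, arXiv:2603.13938.

\bibitem[Bre01]{Bre}
R.~de la Bret\`eche, \emph{Estimation de sommes multiples de fonctions arithm\'etiques}, Compositio Math. \textbf{128} (2001), 261--298.

\bibitem[BT95]{BT}
V.~V. Batyrev and Yu.~Tschinkel, \emph{Rational points of bounded height on compactifications of anisotropic tori}, Internat. Math. Res. Notices (1995), no.~12, 591--635.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

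\bibitem[ES34]{ES}
P.~Erd\H{o}s and G.~Szekeres, \emph{\"Uber die Anzahl der Abelschen Gruppen gegebener Ordnung und \"uber ein verwandtes zahlentheoretisches Problem}, Acta Sci. Math. (Szeged) \textbf{7} (1934), 95--102.

\bibitem[KN74]{KN}
L.~Kuipers and H.~Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem[Moe25]{Moe}
B.~Moerman, \emph{$\mathcal M$-points of bounded height on toric varieties}, arXiv:2512.16746.

\bibitem[MSSW26]{MSSW}
V.~Mitankin, L.~Sch\"afer, D.~Schindler and F.~Wilsch, \emph{On everywhere locally soluble varieties in families over toric bases}, arXiv:2609.01825.

\bibitem[PS24a]{PS}
M.~Pieropan and D.~Schindler, \emph{Hyperbola method on toric varieties}, J. \'Ec. polytech. Math. \textbf{11} (2024), 107--157; arXiv:2001.09815.

\bibitem[PS24b]{PS2}
M.~Pieropan and D.~Schindler, \emph{Points of bounded height on certain subvarieties of toric varieties}, arXiv:2403.19397.

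\bibitem[PSTVA21]{PSTVA}
M.~Pieropan, A.~Smeets, S.~Tanimoto and A.~V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group compactifications}, Proc. Lond. Math. Soc. (3) \textbf{123} (2021), 57--101.

\bibitem[Sal98]{Sal}
P.~Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque \textbf{251} (1998), 91--258.

\bibitem[SS24]{SS}
A.~Shute and S.~Streeter, \emph{Semi-integral points of bounded height on toric varieties}, arXiv:2410.02039.

\end{thebibliography}

\end{document}
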